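\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\V{\mathcal{V}}
\def\W{\mathcal{W}}
\def\LL{\mathcal{L}}
\def\cont{\mathfrak{c}}
\def\Hom{\operatorname{Hom}}
\def\dist{\operatorname{dist}}

\begin{document}

\title[Countably compact free groups of varieties]{A complete description of the varieties of groups with countably compact free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in ZFC, all varieties of groups $\V$ for which some infinite $\V$-free group admits a countably compact Hausdorff group topology. This happens iff $\V$ is nilpotent and satisfies a law $[x,y]^m=1$ with $m\ge 1$. For such a variety, the $\V$-free group of any infinite rank $\kappa=\kappa^\omega\le 2^{\cont}$ has a countably compact group topology without non-trivial convergent sequences. In particular, non-abelian relatively free groups of every nilpotency class can be countably compact, and the free Burnside group of rank $\cont$ and exponent $n\ge2$ can be countably compact iff $n\le 3$. We also show that an infinite relatively free group which is sequentially compact or $\omega$-bounded is abelian of finite exponent.
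\end{abstract}

\maketitle

{\em Every group topology below is Hausdorff, and no axioms beyond ZFC are used.}

We write $\N=\{1,2,\dots\}$, $\T=\mathbb{R}/\Z$ and $\cont=2^\omega$. For a group $G$, the symbols $G'$, $Z(G)$, $C_G(S)$ and $\gamma_i(G)$ stand for the commutator subgroup, the centre, the centralizer of $S$ and the terms of the lower central series. The subgroup generated by all $m$th powers is $G^m$. (When $k$-tuples are meant, we write $G^{\times k}$.) Commutators are left-normed, and $g^h=h^{-1}gh$.

A {\em variety\/} is a class of groups defined by a set of laws. The free group of a variety $\V$ with $\kappa$ generators is denoted by $F_\kappa(\V)$. Free groups of varieties are called {\em relatively free}.

\section{Introduction}

A space is {\em countably compact\/} if each decreasing sequence of non-empty closed sets has non-empty intersection; equivalently, if each sequence has a cluster point. It is {\em $\omega$-bounded\/} if its countable subsets have compact closures. Topological groups satisfy
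\begin{equation}\label{implications}
\omega\text{-bounded}\to\text{countably compact}\to\text{pseudocompact}\to\text{precompact},
\end{equation}
the last implication being due to Comfort and Ross \cite{CR}. Sequentially compact groups are countably compact too.

The memoir \cite{DiS} of Dikranjan and Shakhmatov studies the existence of pseudocompact group topologies in two classes: abelian groups and relatively free groups. The abelian case was recently completed by Dikranjan, Dorantes-Aldama and Shakhmatov \cite{DDS}. For relatively free groups, the admissible varieties were already found in the memoir.

\begin{theorem}\cite{DiS}\label{psc}
For a non-trivial variety $\V$, the group $F_\cont(\V)$ admits a pseudocompact group topology if and only if $\V$ is generated by its finite groups.
\end{theorem}

This paper settles the corresponding problem for countable compactness.

\begin{problem}\label{problem}
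For which varieties $\V$ does some infinite $\V$-free group admit a countably compact group topology?
\end{problem}

The answer for the largest variety shows that Theorem \ref{psc} does not carry over.

\begin{theorem}\cite{DiS}\label{free}
No non-trivial free group admits a countably compact group topology.
\end{theorem}

Indeed, the centralizer of a free generator would be a countably infinite closed subgroup, which a countably compact group cannot have.

Abelian varieties of finite exponent have compact infinite free groups. The variety of all abelian groups proved to be much harder. Tkachenko \cite{Tk} made the free abelian group of rank $\cont$ countably compact under CH, and the question whether ZFC suffices stayed open from 1990 to 2026. Its solution by Trianon Fraga and Rodrigues came after a breakthrough of Hru\v{s}\'ak, van Mill, Ramos-Garc\'ia and Shelah on Boolean groups.

\begin{theorem}\label{abelian}
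Each of the following groups admits a countably compact group topology without non-trivial convergent sequences:
\begin{itemize}
\item[(i)] the Boolean groups of size $\cont$ \cite{HMRS} and of size $2^\cont$ \cite{TT};
\item[(ii)] every torsion-free abelian group of size $\cont$, in particular the free one \cite{FR}.
\end{itemize}
\end{theorem}

As far as we know, no infinite non-abelian relatively free group was previously known to admit a countably compact group topology, even consistently. The centralizer argument also gives no information on a general variety, because centralizers in its free groups may be very large.

Section \ref{sec:background} collects background. The results are stated in Section \ref{sec:results}: Theorem \ref{main} solves Problem \ref{problem}, and Theorem \ref{second} solves its analogues for sequential compactness and $\omega$-boundedness. In Section \ref{sec:necessity} we derive nilpotency from countable compactness. Sections \ref{sec:pgroups} and \ref{sec:words} contain the new ingredient of the construction: every sequence in a free group of an admissible variety has a subsequence whose limit behaviour is described by a single word. The two theorems are proved in Sections \ref{sec:proof} and \ref{sec:second}.

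The overall scheme of the construction comes from \cite{HMRS} and \cite{FR}. One assigns an ultrafilter and a limit to each sequence, and then builds homomorphisms which respect these limits. The block ultrafilters, the fusion argument and the treatment of circle-valued homomorphisms follow \cite{FR}. The idea of reaching size $2^\cont$ by enlarging the supply of ultrafilters is from \cite{TT}. In those papers a prescribed limit can be a new generator. In a non-abelian group it has to be a word which depends on the sequence, since a limit of central elements, for example, must be central.

\section{Retractions and compact completions}\label{sec:background}

Let $F$ be the $\V$-free group with basis $X$. For $Y\subseteq X$, let $F_Y$ be the subgroup generated by $Y$, and let $\rho_Y:F\to F_Y$ be the retraction which kills $X\setminus Y$. Each element of $F$ lies in $F_Y$ for some finite $Y$. For $L\in\V$ we identify $\Hom(F,L)$ with $L^X$. If $\V$ has infinite exponent, then it contains all abelian groups and $F/F'$ is free abelian on $X$, so exponent sums of elements of $F$ are well defined. When $X$ is infinite and $A$ is a fully invariant subgroup of $F$, the group $F/A$ is free on $X$ in the variety that it generates. See \cite{Ne} for these facts.

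\begin{lemma}\label{invariant}
If $X$ is infinite and $H$ is fully invariant in $F$, then so is $C_F(H)$.
\end{lemma}
\begin{proof}
Let $t\in C_F(H)\cap F_S$ with $S$ finite, let $h\in H$, and let $\sigma$ be an endomorphism of $F$. Choose a permutation $\tau$ of $X$ with $\tau(h)\in F_{X\setminus S}$. Let the endomorphism $\sigma'$ agree with $\sigma$ on $S$ and with $\tau^{-1}$ on $X\setminus S$. Then $[\sigma(t),h]=\sigma'([t,\tau(h)])=1$.
\end{proof}

The next fact is standard; see \cite{HM} for compact groups.

\begin{fact}\label{completion}
Let $G$ be a countably compact group.
\begin{itemize}
\item[(i)] $G$ is finite or uncountable.
\item[(ii)] The completion $K$ of $G$ is compact and satisfies all laws of $G$. If $K_0$ is its identity component, then $K/K_0$ is profinite.
\item[(iii)] Lie quotients of $K$ separate points. Hence a sequence in $K$ converges whenever its image in each Lie quotient is eventually constant.
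\item[(iv)] Every continuous image of $G$ in a Hausdorff space is sequentially closed.
\end{itemize}
\end{fact}

We use two deeper results.

\begin{fact}\cite{Ze}\label{Zelmanov}
Compact torsion groups are locally finite. Consequently, so are countably compact groups of finite exponent.
\end{fact}

\begin{fact}\cite{Ku}\label{Kunen}
There are $2^\cont$ weak $P$-points, that is, points of $\beta\N\setminus\N$ which are not accumulation points of any countable subset of $\beta\N\setminus\N$.
\end{fact}

If $u_1,u_2,\dots$ are distinct weak $P$-points, then each $u_j$ contains a set $U_j$ belonging to no other $u_i$. The sets $U_j\setminus\bigcup_{i<j}U_i\in u_j$ are pairwise disjoint.

\section{The solution of Problem \ref{problem}}\label{sec:results}

\begin{theorem}\label{main}
For a non-trivial variety of groups $\V$, the following are equivalent:
\begin{itemize}
\item[(i)] some infinite $\V$-free group admits a countably compact group topology;
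\item[(ii)] $\V$ is nilpotent and satisfies the law $[x,y]^m=1$ for some $m\in\N$;
\item[(iii)] there is a finite nilpotent group $Q$ such that $\V$ is generated by $Q$ or by $\T\times Q$;
\item[(iv)] for every infinite cardinal $\kappa=\kappa^\omega\le2^\cont$, the group $F_\kappa(\V)$ admits a countably compact group topology without non-trivial convergent sequences.
\end{itemize}
\end{theorem}

The proof is completed in Section \ref{sec:proof}.

\begin{corollary}
Let $\ell\ge2$.
\begin{itemize}
\item[(i)] For $m\ge2$, the free group of rank $\cont$ in the variety of nilpotent groups of class at most $\ell$ and exponent dividing $m$ admits a countably compact group topology.
\item[(ii)] A torsion-free relatively free group with a countably compact group topology is abelian. In particular, non-abelian free nilpotent and free solvable groups admit no such topology.
\end{itemize}
\end{corollary}

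\begin{corollary}
For $n\ge2$, the free Burnside group of rank $\cont$ and exponent $n$ admits a countably compact group topology if and only if $n\le3$.
\end{corollary}
\begin{proof}
Groups of exponent $2$ are abelian, and groups of exponent $3$ are nilpotent of class at most $3$. If $pq$ divides $n$ for primes $p,q$, possibly equal, then the variety contains the non-nilpotent wreath product of $\Z(p)$ by an infinite elementary abelian $q$-group. For a prime $n\ge5$, the variety is not solvable by Razmyslov's theorem \cite{Ra}.
\end{proof}

Stronger forms of compactness leave only the obvious examples.

\begin{theorem}\label{second}
For a non-trivial variety $\V$, the following are equivalent:
\begin{itemize}
\item[(i)] some infinite $\V$-free group admits a sequentially compact or an $\omega$-bounded group topology;
\item[(ii)] $\V$ is abelian of finite exponent;
\item[(iii)] $F_\cont(\V)$ admits a compact metrizable group topology.
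\end{itemize}
\end{theorem}

This is proved in Section \ref{sec:second}.

\begin{remark}
Theorems \ref{psc}, \ref{main} and \ref{second} describe the admissible varieties for each of the first three properties in \eqref{implications}. We do not determine all admissible ranks. The negative part of Theorem \ref{main} holds for every rank, but we make no positive claim when $\kappa>2^\cont$ or $\kappa^\omega\ne\kappa$.
\end{remark}

\section{Countable compactness forces nilpotency}\label{sec:necessity}

{\em In this section $F$ is an infinite $\V$-free group with basis $X$ and a countably compact group topology, and $K$ is its completion.} By Fact \ref{completion}(i), $X$ is uncountable. The retractions $\rho_Y$ need not be continuous. They will only be used to move solutions of equations into countable subgroups.

We begin with a classical observation; compare \cite{To}.

\begin{lemma}\label{Specker}
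If $z_1,z_2,\dots$ are distinct members of a basis of a free abelian group, then the system $g_n=z_n+(n+1)g_{n+1}$ $(n\in\N)$ has no solution in that group.
\end{lemma}
\begin{proof}
A solution satisfies $g_1=\sum_{j\le n}j!\,z_j+(n+1)!\,g_{n+1}$ for every $n$. Thus the coefficient of $z_n$ in $g_1$ is congruent to $n!$ modulo $(n+1)!$. All these coefficients are non-zero, which is impossible.
\end{proof}

\begin{proposition}\label{powerlaw}
$\V$ satisfies the law $[x^m,y^m]=1$ for some $m\in\N$.
\end{proposition}
\begin{proof}
We may assume that $\V$ has infinite exponent. By Theorem \ref{free}, $\V$ is not the variety of all groups, so it contains no free group of rank two. Every non-abelian compact connected Lie group has such a subgroup. Hence the image of $K_0$ in each Lie quotient of $K$ is abelian, and so $N=F\cap K_0$ is abelian.

\begin{claim}\label{claim:N}
For every countable $Y\subseteq X$, some $t\in N$ has non-zero exponent sum in a generator outside $Y$.
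\end{claim}
\begin{proof}
Take distinct $z_1,z_2,\dots\in X\setminus Y$. Put $y_{k,k}=1$ and $y_{n,k}=z_ny_{n+1,k}^{\,n+1}$ for $n<k$. Fix $n$ and a finite quotient of $K/K_0$, and choose $j\ge n$ such that its order divides $j+1$. In this quotient $y_{j,k}=z_j$ for all $k>j$, so $y_{n,k}$ does not depend on $k>j$. Therefore $(y_{n,k})_k$ converges in $K/K_0$. By Fact \ref{completion}(iv), its limit is the image of some $g_n\in F$. Passing to the limit gives $g_n=z_ng_{n+1}^{\,n+1}t_n$ with $t_n\in N$. If the claim fails for $Y$, then the projection of $F$ onto the free abelian group on $X\setminus Y$ kills every $t_n$. This contradicts Lemma \ref{Specker}.
\end{proof}

For $\alpha\le\omega$, use Claim \ref{claim:N} to choose recursively a finite $S_\alpha\subseteq X$, an element $t_\alpha\in N\cap F_{S_\alpha}$ and a generator $x_\alpha\in S_\alpha\setminus\bigcup_{\beta<\alpha}S_\beta$ in which $t_\alpha$ has exponent sum $e_\alpha\ne0$. Since $S_\omega$ is finite, $x_n\notin S_\omega$ for some $n<\omega$. Also $x_\omega\notin S_n$. The retraction $\rho_{\{x_n,x_\omega\}}$ therefore sends the commuting elements $t_n,t_\omega$ to $x_n^{e_n},x_\omega^{e_\omega}$. We can take $m=|e_ne_\omega|$.
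\end{proof}

Fix such an $m$, and let
\[
A=C_F(C_F(F^m)),\qquad P=F/A.
\]
Since $F^m$ is abelian, we have $F^m\subseteq A\subseteq C_F(F^m)$, so $A$ is abelian. It is closed, and it is fully invariant by Lemma \ref{invariant}. Thus $P$ is a countably compact group which is free on $X$ in a variety $\W$ of exponent dividing $m$. It is locally finite by Fact \ref{Zelmanov}.

\begin{lemma}\label{Sylow}
Every finite group in $\W$ is nilpotent.
\end{lemma}
\begin{proof}
Otherwise some finite $E\in\W$ has distinct Sylow $q$-subgroups $E_0,E_1$. Choose pairwise disjoint sets $X_1,X_2,\dots\subseteq X$ of size $|E|$. Let $G_n$ be the finite subgroup of $P$ generated by $X_1\cup\dots\cup X_n$, with $G_0=1$. Let $\theta_n:P\to E$ map $X_n$ onto $E$ and kill the other generators.

For $s\in\{0,1\}^n$ we choose a Sylow $q$-subgroup $S_s$ of $G_n$ such that $S_{s|n-1}\subseteq S_s$ and $\theta_n(S_s)=E_{s(n)}$. This is possible because $G_n\cap\theta_n^{-1}(E_{s(n)})$ contains $G_{n-1}$ and has index prime to $q$ in $G_n$.

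Let $\mathbf 0$ be the zero sequence. For $\varepsilon\in\{0,1\}^\N$, put
\[
T_{\varepsilon,n}=\{t\in P:\ \langle (S_{\mathbf 0|n})^t,\,S_{\varepsilon|n}\rangle\text{ is a $q$-group}\}.
\]
These sets decrease with $n$, and they are non-empty by Sylow's theorem in $G_n$. They are closed. Indeed, if $q^a$ is the $q$-part of $m$, then the defining condition says that certain words in $t$ and constants have trivial $q^a$th power. So there is $t_\varepsilon\in\bigcap_nT_{\varepsilon,n}$. The retraction of $P$ onto $\bigcup_nG_n$ maps each $T_{\varepsilon,n}$ into itself, so we may assume that $t_\varepsilon\in\bigcup_nG_n$.

Once $t_\varepsilon\in G_n$, the maximality of Sylow subgroups gives $S_{\varepsilon|n}=(S_{\mathbf 0|n})^{t_\varepsilon}$. Applying $\theta_n$, we see that $t_\varepsilon$ determines all but finitely many terms of $\varepsilon$. Thus $\varepsilon\mapsto t_\varepsilon$ is a countable-to-one map of $\{0,1\}^\N$ into a countable set, a contradiction.
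\end{proof}

\begin{lemma}\label{chain}
If $H_1\subseteq H_2\subseteq\dots$ are countable subsets of $F$, then the chain of centralizers $C_n=C_F(H_n)$ is not strictly decreasing.
\end{lemma}
\begin{proof}
Suppose that $d_n\in C_n\setminus C_{n+1}$ for all $n$. Choose a countable $Y\subseteq X$ such that $F_Y$ contains all $H_n$ and all $d_n$. For $\varepsilon\in\{0,1\}^\N$, the closed cosets $C_{n+1}d_n^{\varepsilon(n)}\cdots d_1^{\varepsilon(1)}$ decrease with $n$, so their intersection is non-empty. Each coset is mapped into itself by $\rho_Y$, so the intersection meets $F_Y$. Different $\varepsilon$ give disjoint intersections. This is impossible, as $F_Y$ is countable.
\end{proof}

\begin{lemma}\label{finite}
Every finite group in $\V$ is nilpotent.
\end{lemma}
\begin{proof}
Suppose that $E\in\V$ is finite and not nilpotent. Choose an epimorphism $\theta:F\to E$ which kills all generators outside a finite set $S$. The normal subgroup $D=\theta(A)$ is abelian, and $E/D\in\W$ is nilpotent by Lemma \ref{Sylow}.

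There are a prime $q$, a $q$-element $b\in E$ and an element $u\in D$ of order prime to $q$ with $[u,b]\ne1$. Otherwise $E$ would act on the Sylow $p$-subgroup of $D$ through a $p$-group, for every $p$. Then $D$ would lie in the hypercentre of $E$, and $E$ would be nilpotent. Since $\rho_S(A)\subseteq A$, we can choose $a\in A\cap F_S$ with $\theta(a)=u$.

Take distinct $x_1,x_2,\dots\in X\setminus S$. Let $e$ be the largest divisor of $m$ prime to $q$, and put $H_n=\langle x_1^e,\dots,x_n^e\rangle$. The image of $H_n$ in $P$ is finite, nilpotent by Lemma \ref{Sylow}, and generated by $q$-elements. So its order is a power $q^s$. Let $d_n=\prod_ha^h$, where $h$ runs over a transversal of $H_n\cap A$ in $H_n$. As $A$ is abelian, $d_n$ commutes with $H_n$.

Consider the homomorphism $F\to E$ which agrees with $\theta$ on $S$, sends $x_{n+1}$ to $b$ and kills the remaining generators. It sends $d_n$ to $u^{q^s}$ and $x_{n+1}^e$ to $b^e$. These elements generate $\langle u\rangle$ and $\langle b\rangle$, so they do not commute. Hence $d_n\in C_F(H_n)\setminus C_F(H_{n+1})$ for all $n$, contrary to Lemma \ref{chain}.
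\end{proof}

\begin{lemma}\label{Lie}
Every compact Lie group $L\in\V$ is nilpotent.
\end{lemma}
\begin{proof}
The identity component $L_0$ is divisible, so it is a torus by Proposition \ref{powerlaw}. Let $g\in L$, let $s=|L/L_0|$, and take a prime $r$ not dividing $s$. Put $T_k=\{t\in L_0:t^{r^k}=1\}$. The element $g^s$ is central in $T_k\langle g\rangle$, and the quotient by $\langle g^s\rangle$ is finite. By Lemma \ref{finite}, $T_k\langle g\rangle$ is nilpotent. So the automorphism which $g$ induces on the $r$-group $T_k$ has order a power of $r$. This order also divides $s$, so $g$ centralizes $T_k$. Since $\bigcup_kT_k$ is dense in $L_0$, the subgroup $L_0$ is central. Finally, $L/L_0$ is nilpotent by Lemma \ref{finite}.
\end{proof}

\begin{proposition}\label{necessity}
$\V$ is nilpotent and satisfies a law $[x,y]^{m'}=1$ with $m'\in\N$.
\end{proposition}
\begin{proof}
Take pairwise distinct generators $z_1,a_1,z_2,a_2,\dots\in X$. Put $y_{k,k}=1$ and $y_{n,k}=z_n[y_{n+1,k},a_n]$ for $n<k$. Note that
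\begin{equation}\label{contraction}
y\equiv y'\pmod{\gamma_i(F)}\quad\text{implies}\quad z_n[y,a_n]\equiv z_n[y',a_n]\pmod{\gamma_{i+1}(F)}.
\end{equation}
By Lemma \ref{Lie} and \eqref{contraction}, the sequence $(y_{n,k})_k$ is eventually constant in each Lie quotient of $K$. By Fact \ref{completion}, it converges to some $y_n\in F$. We have $y_n=z_n[y_{n+1},a_n]$ for all $n$, and \eqref{contraction} gives
\[
y_1\equiv y_{1,k+1}\pmod{\gamma_{k+1}(F)}\qquad(k\in\N).
\]

Choose $k$ with $y_1\in F_{X\setminus\{z_k\}}$. The retraction killing $z_1,\dots,z_{k-1}$ and the retraction killing $z_1,\dots,z_k$ agree at $y_1$. They send $y_{1,k+1}$ to $[z_k,a_{k-1},\dots,a_1]$ and to $1$, respectively. Hence $[z_k,a_{k-1},\dots,a_1]\in\gamma_{k+1}(F)$. The entries are distinct free generators, so $\gamma_k(F)=\gamma_{k+1}(F)$. But $F$ is residually nilpotent by Lemma \ref{Lie}, and therefore $\gamma_k(F)=1$.

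The quotient of $F$ by its torsion subgroup is torsion-free nilpotent, so roots in it are unique. By Proposition \ref{powerlaw}, this quotient is abelian. Thus the commutator of two distinct generators has finite order $m'$.
\end{proof}

\section{Word maps on finite $p$-groups}\label{sec:pgroups}

{\em In this section $F$ is the $\V$-free group on an infinite set $X$, the group $G\in\V$ is a finite $p$-group, and $d\ge|G|$ is an integer.}

\begin{definition}
A function $h:G^X\to\mathbb F_p$ has {\em degree at most $D$\/} if it is a finite sum of functions, each of which depends on at most $D$ coordinates.
\end{definition}

The degree of a product is at most the sum of the degrees, and fixing some coordinates does not raise the degree. The next lemma is familiar from the study of equations over finite nilpotent groups; compare \cite{GR}.

\begin{lemma}\label{degree}
For $f\in F$ and $g\in G$, the indicator function of $\{\varphi\in G^X:\varphi(f)=g\}$ has degree at most $d$.
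\end{lemma}
\begin{proof}
Write $f=x_1^{e_1}\cdots x_l^{e_l}$ with $x_i\in X$. In the group algebra $\mathbb F_p[G]$, expand
\[
\varphi(f)=\prod_{i=1}^l\bigl(1+(\varphi(x_i)^{e_i}-1)\bigr).
\]
The augmentation ideal is nilpotent of dimension less than $d$, so every product of more than $d$ factors $\varphi(x_i)^{e_i}-1$ vanishes. Each remaining term depends on at most $d$ coordinates. Now take the coefficient of $g$.
\end{proof}

The following lemma says that an additional condition of degree $D$ destroys at most $D$ requirements of a triangular system, however long the system is.

\begin{lemma}\label{triangular}
Let $B_0\subseteq B_1\subseteq\dots\subseteq B_N$ be finite subsets of $X$, let $\varphi\in G^X$, and let $W_i\subseteq G^{B_i}$ for $1\le i\le N$. Assume that every element of $G^{B_{i-1}}$ extending $\varphi|B_0$ extends to an element of $W_i$. Let $h$ have degree at most $D$, with $h(\varphi)\ne0$. Then there is $\psi\in G^X$ extending $\varphi|B_0$ such that $h(\psi)\ne0$ and $\psi|B_i\in W_i$ for all but at most $D$ indices $i$.
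\end{lemma}
\begin{proof}
Freeze the coordinates in $B_0$ and those outside $B_N$ at their values under $\varphi$. Then $h$ becomes a non-zero function on $G^{B_N\setminus B_0}$. We prove the assertion for all such functions by induction on $N$. The case $N=0$ is trivial.

If $h$ does not depend on the coordinates in $B_N\setminus B_{N-1}$, apply the inductive hypothesis and extend the result to an element of $W_N$.

Otherwise there are $\sigma,\tau\in G^{B_N\setminus B_{N-1}}$ such that $h'=h(\cdot,\sigma)-h(\cdot,\tau)$ is not identically zero. The summands of $h$ which involve no coordinate of $B_N\setminus B_{N-1}$ cancel, so $h'$ has degree at most $D-1$. By induction, there is $\psi'$ with $h'(\psi')\ne0$ which violates at most $D-1$ of the first $N-1$ requirements. One of $(\psi',\sigma)$ and $(\psi',\tau)$ is as required.
\end{proof}

Now let $(f_i)$ be a sequence in $F$. Choose a countably infinite $Y\subseteq X$ with all $f_i\in F_Y$, enumerate it, and let $Y_m$ consist of its first $m$ elements. Put
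\begin{equation}\label{ranges}
R_{i,m}(\varphi)=\{\psi(f_i):\psi\in G^X,\ \psi|Y_m=\varphi|Y_m\}.
\end{equation}
For fixed $m$ there are only finitely many possibilities for the function $R_{i,m}$. After passing to a diagonal subsequence, we may therefore assume that
\begin{equation}\label{diagonal}
R_{i,m}=R_m\quad\text{does not depend on }i\ge m.
\end{equation}

\begin{lemma}\label{stable}
Under assumption \eqref{diagonal}, there is $r$ such that $R_m=R_r$ for all $m\ge r$.
\end{lemma}
\begin{proof}
Fix $g\in G$. The sets $S_m=\{\varphi:g\in R_m(\varphi)\}$ are clopen in $G^X$ and decrease with $m$. By compactness, it suffices to show that $S=\bigcap_mS_m$ is open.

Suppose that $\varphi\in S$ is not an interior point. Then we can choose recursively $0=m_0<m_1<\dots<m_{d+1}$ and $\psi_1,\dots,\psi_{d+1}\in G^X$ with
\[
\psi_k|Y_{m_{k-1}}=\varphi|Y_{m_{k-1}},\qquad\psi_k\notin S_{m_k}.
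\]
Put $i=m_{d+1}$. As $\varphi\in S_i$, there is $\varphi'$ which agrees with $\varphi$ on $Y_i$ and satisfies $\varphi'(f_i)=g$. For $t\in\{0,1\}^{d+1}$, obtain $\varphi_t$ from $\varphi'$ by using the values of $\psi_k$ on $Y_{m_k}\setminus Y_{m_{k-1}}$ whenever $t_k=1$.

If $t\ne0$ and $k$ is least with $t_k=1$, then $\varphi_t$ agrees with $\psi_k$ on $Y_{m_k}$. Since $g\notin R_{m_k}(\psi_k)=R_{i,m_k}(\psi_k)$, we get $\varphi_t(f_i)\ne g$. Thus the indicator $h(t)$ of the condition $\varphi_t(f_i)=g$ is $1$ at $t=0$ and $0$ elsewhere. By Lemma \ref{degree}, $h$ is a sum of functions each of which omits at least one of the $d+1$ variables $t_k$. This gives
\[
1=\sum_t(-1)^{t_1+\dots+t_{d+1}}h(t)=0
\]
in $\mathbb F_p$, a contradiction.
\end{proof}

\section{Limit words}\label{sec:words}

{\em In this section $\V$ is generated by $Q$ or by $\T\times Q$, where $Q$ is a finite nilpotent group, and $F$ is the $\V$-free group on an infinite set $X$.}

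Let $\LL$ consist of the Sylow subgroups of $Q$, together with $\T$ in the second case. Since $\LL$ generates $\V$, homomorphisms into members of $\LL$ separate the points of $F$. We give $\T$ its usual metric and the finite members of $\LL$ the $\{0,1\}$-valued metric. Put $d=|Q|$. Partition $\N$ into consecutive intervals $I_1,I_2,\dots$ by the recursion
\begin{equation}\label{blocks}
k_n=n+\sum_{j<n}|I_j|,\qquad |I_n|=nk_n.
\end{equation}

Let $w$ be a group word in a finite set $B\subseteq X$ of {\em parameters\/} and in finitely many {\em variables}, which are symbols outside $X$. For $L\in\LL$ and $\varphi\in\Hom(F,L)$, let $R_w(\varphi)$ be the set of values taken by $w$ when the parameters are evaluated by $\varphi$ and the variables range over $L$. This is a compact subset of $L$ which depends only on $\varphi|B$.

\begin{definition}\label{limitword}
We call $w$ a {\em limit word\/} for a sequence $(f_i)$ in $F$ if the following hold for all $L\in\LL$ and $\varphi\in\Hom(F,L)$:
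\begin{itemize}
\item[(a)] $\varphi(f_i)\in R_w(\varphi)$ for every $i$;
\item[(b)] whenever $n\in\N$, $g\in R_w(\varphi)$ and $H\subseteq F$ has at most $k_n$ elements, there are $\psi\in\Hom(F,L)$ and $J\subseteq I_n$ with $|I_n\setminus J|\le dk_n$ such that
\[
\dist(\psi(h),\varphi(h))\le2^{-n}\ \ (h\in H),\qquad\dist(\psi(f_i),g)\le2^{-n}\ \ (i\in J).
\]
\end{itemize}
\end{definition}

The next two lemmas deal with $L=\T$. They are due, up to minor changes, to Trianon Fraga and Rodrigues \cite[Sections 3 and 4]{FR}. We include short proofs. An {\em $M$-relation\/} among elements $a_1,\dots,a_s$ of an abelian group is a vector $\mathbf m\in\Z^s$ with $\sum m_ia_i=0$ and $\max|m_i|\le M$.

\begin{lemma}\label{Kronecker}
For $s\in\N$ and $0<\varepsilon\le1/2$ there is $M$ with the following property. If $a_1,\dots,a_s$ belong to an abelian group and every $M$-relation among them also holds among $t_1,\dots,t_s\in\T$, then some character $\chi$ satisfies $\dist(\chi(a_i),t_i)<\varepsilon$ for all $i$.
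\end{lemma}
\begin{proof}
The function $\Delta(y)=\prod_i\max\{0,1-\dist(y_i,0)/\varepsilon\}$ on $\T^s$ has non-negative summable Fourier coefficients, and $\widehat\Delta(0)>0$. Choose $M$ so that the coefficients indexed outside $[-M,M]^s$ have sum less than $\widehat\Delta(0)$. The tuples $(\chi(a_i))_i$ form a closed subgroup $C$ of $\T^s$, whose annihilator $C^\perp$ is the group of all relations among the $a_i$. So
\[
\int_C\Delta(y-t)\,dy=\sum_{\mathbf m\in C^\perp}\widehat\Delta(\mathbf m)\exp(-2\pi\sqrt{-1}\,\mathbf m\cdot t).
\]
The terms with $\mathbf m\in[-M,M]^s$ are non-negative and include $\widehat\Delta(0)$. Hence the integral is non-zero, and $\Delta(y-t)>0$ for some $y\in C$.
\end{proof}

\begin{lemma}\label{circle}
For every $n$ there is $M_n$ with the following property. Let $(a_i)_{i\in I_n}$ be elements of an abelian group with no non-zero $M_n$-relation. Let $H$ be a subset of this group of size at most $k_n$, let $\varphi$ be a character, and let $g\in\T$. Then there are a character $\psi$ and a set $J\subseteq I_n$ with $|I_n\setminus J|\le k_n$ such that $\psi$ is within $2^{-n}$ of $\varphi$ on $H$ and $\psi(a_i)$ is within $2^{-n}$ of $g$ for $i\in J$.
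\end{lemma}
\begin{proof}
Put $k=k_n$ and list $H$ as $h_1,\dots,h_k$, padding with zeros if necessary. Let $M$ satisfy Lemma \ref{Kronecker} for $\varepsilon=2^{-n}$ and all $s\le k+|I_n|$. There is $b$ such that any $k+1$ integer vectors in $[-M,M]^k$ have a non-zero $b$-relation. Put $M_n=(k+1)bM$.

Let $\mathcal M$ be the set of integer vectors $\mathbf m\in[-M,M]^{I_n}$ such that $\sum m_ia_i=\sum n_jh_j$ for some integers $|n_j|\le M$. From $k+1$ linearly independent members of $\mathcal M$ we could eliminate the $h_j$ and obtain a non-zero $M_n$-relation among the $a_i$. So the rational span of $\mathcal M$ has dimension at most $k$. Choose $I\subseteq I_n$ with $|I|\le k$ such that no non-zero vector of this span vanishes on $I$, and put $J=I_n\setminus I$.

Every $M$-relation among the $h_j$ and the $a_i$ with $i\in J$ now has zero coefficients at the $a_i$. So it also holds among the targets $\varphi(h_j)$ and $g$, and Lemma \ref{Kronecker} applies.
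\end{proof}

\begin{theorem}\label{words}
Every sequence in $F$ has a subsequence which has a limit word.
\end{theorem}
\begin{proof}
Let $(f_i)$ be the sequence. If $\T\in\LL$, pass to a subsequence whose images $\bar f_i$ in the free abelian group $F/F'$ are either all equal or pairwise distinct. We call these the {\em constant case\/} and the {\em injective case}.

Choose $Y$ and $Y_m$ as in Section \ref{sec:pgroups}. Pass to a further subsequence so that \eqref{diagonal} holds for all finite $G\in\LL$. Let $r\ge1$ satisfy Lemma \ref{stable} for all these $G$. In the constant case, take $r$ so large that $\bar f_1$ is supported in $Y_r$. Put $B=Y_r$.

Write $f_r$ as a word in $X$ and replace the generators outside $B$ by distinct variables. In the injective case, multiply the result by $z^{d}$, where $z$ is one more variable. Let $w$ be the word so obtained. Then
\begin{equation}\label{wrange}
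R_w(\varphi)=
\begin{cases}
R_r(\varphi)&\text{if $L$ is finite},\\
\{\varphi(f_r)\}&\text{if $L=\T$, in the constant case},\\
\T&\text{if $L=\T$, in the injective case}.
\end{cases}
\end{equation}
Hence $\varphi(f_i)\in R_w(\varphi)$ for all $i\ge r$.

Choose $i_1<i_2<\dots$ and $r=m_0<m_1<\dots$ recursively so that $i_j\ge m_{j-1}$ and $f_{i_j}\in F_{Y_{m_j}}$. In the injective case, require also that $(\bar f_{i_j})_{j\in I_n}$ have no non-zero $M_n$-relation, for each $n$. Since $F/F'$ is torsion-free, this excludes only finitely many indices at each step. We show that $w$ is a limit word for $(f_{i_j})_j$. Condition (a) has already been checked.

For $L=\T$, condition (b) holds with $\psi=\varphi$ in the constant case, and it follows from Lemma \ref{circle} in the injective case.

Let $L=G$ be finite, and let $g\in R_w(\varphi)$. If $\psi$ agrees with $\varphi$ on $B$, then \eqref{diagonal}, Lemma \ref{stable} and \eqref{wrange} give
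\[
R_{i_j,m_{j-1}}(\psi)=R_{m_{j-1}}(\psi)=R_r(\psi)=R_r(\varphi)\ni g.
\]
So every extension of $\varphi|B$ to $Y_{m_{j-1}}$ extends to $Y_{m_j}$ in such a way that $f_{i_j}$ takes the value $g$. These requirements, for $j\in I_n$, form a triangular system as in Lemma \ref{triangular}, with $B_0=B$. By Lemma \ref{degree}, the indicator of $\{\psi:\psi|H=\varphi|H\}$ has degree at most $dk_n$, and it is non-zero at $\varphi$. Lemma \ref{triangular} now yields (b), with all distances equal to zero.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

The implication (iv)$\to$(i) is clear, and (i)$\to$(ii) is Proposition \ref{necessity}.

\smallskip
(ii)$\to$(iii) A nilpotent variety is generated by one of its free groups $H$ of finite rank \cite[35.12]{Ne}. If $\V$ has finite exponent, then $H$ is finite and we take $Q=H$. Suppose that the exponent is infinite, so that $\T\in\V$. The subgroup $H'$ is finitely generated, nilpotent and generated by torsion elements, hence finite. As $H$ is residually finite, it has a normal subgroup $N$ of finite index with $N\cap H'=1$. Then $H$ embeds in $H/H'\times Q$, where $Q=H/N$. Since $\T$ generates the variety of abelian groups, $\T\times Q$ generates $\V$.

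\smallskip
(iii)$\to$(iv) We use the notation of Section \ref{sec:words}, with $X=\kappa\times\omega$.

There are at most $\kappa^\omega=\kappa$ pairs $(f,w)$ in which $w$ is a limit word for a sequence $f$ in $F$. Each pair involves countably many generators, and $\operatorname{cf}\kappa>\omega$. So we can list these pairs as $(f_\alpha,w_\alpha)$, $\alpha\in\Lambda\subseteq\kappa$, in such a way that:
\begin{itemize}
\item each pair is listed twice;
\item some countable set $X_\alpha\subseteq\alpha\times\omega$ contains the parameters of $w_\alpha$, and all terms $f_{\alpha,i}$ of $f_\alpha$ lie in $F_{X_\alpha}$.
\end{itemize}
Replace the variables of $w_\alpha$ by distinct generators from a finite non-empty set $Z_\alpha\subseteq\{\alpha\}\times\omega$, and call the resulting element $v_\alpha\in F$.

By Fact \ref{Kunen}, there are distinct weak $P$-points $u_\alpha$, $\alpha\in\Lambda$. The sets $S\subseteq\N$ with
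\[
u_\alpha\text{-}\lim_n\frac{|S\cap I_n|}{|I_n|}=1
\]
form a filter which contains all cofinite sets. Extend it to an ultrafilter $p_\alpha$. Call $\varphi\in\Hom(F,L)$, where $L\in\LL$, {\em coherent\/} if for all $\alpha\in\Lambda$,
\begin{equation}\label{coherent}
p_\alpha\text{-}\lim_i\varphi(f_{\alpha,i})=\varphi(v_\alpha).
\end{equation}

\begin{claim}\label{claim:separate}
For every $y\in F\setminus\{1\}$ there is a coherent $\varphi$ with $\varphi(y)\ne1$.
\end{claim}
\begin{proof}
Fix $L\in\LL$ and $\varphi_*\in\Hom(F,L)$ with $\varphi_*(y)\ne1$. (We write $L$ multiplicatively.) By closing off, find a countable $D\subseteq X$ such that $y\in F_D$ and $X_\alpha\cup Z_\alpha\subseteq D$ for every $\alpha$ in the countable set
\[
\Lambda_0=\{\alpha\in\Lambda:Z_\alpha\cap D\ne\emptyset\}.
\]
Choose pairwise disjoint sets $U_\alpha\in u_\alpha$ for $\alpha\in\Lambda_0$. Enumerate $F_D$ as $e_1=y,e_2,e_3,\dots$, and choose $n_0$ with $2^{1-n_0}<\dist(\varphi_*(y),1)$.

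Starting from $\varphi_{n_0}=\varphi_*$, we define $\varphi_{n+1}\in\Hom(F,L)$ and $J_n\subseteq I_n$ for $n\ge n_0$. Put
\[
H_n=\{e_1,\dots,e_n\}\cup\{f_{\alpha,i}:\alpha\in\Lambda_0,\ j\in U_\alpha,\ n_0\le j<n,\ i\in J_j\}.
\]
Then $|H_n|\le k_n$ by \eqref{blocks}. If $n$ lies in no $U_\alpha$, let $\varphi_{n+1}=\varphi_n$ and $J_n=\emptyset$. If $n\in U_\alpha$, apply Definition \ref{limitword}(b) to $f_\alpha$, $\varphi_n$, $H_n$ and $g=\varphi_n(v_\alpha)\in R_{w_\alpha}(\varphi_n)$. This gives $\varphi_{n+1}$ and $J_n$.

The sets $H_n$ increase to $F_D$. So the $\varphi_n$ converge pointwise on $F_D$ to a homomorphism $\varphi:F_D\to L$, and
\[
\dist(\varphi(h),\varphi_n(h))\le2^{1-n}\qquad(h\in H_n).
\]
In particular, $\varphi(y)\ne1$.

Let $\alpha\in\Lambda_0$, and let $n\in U_\alpha$ be so large that $n\ge n_0$ and $v_\alpha\in H_n$. For $i\in J_n$ we have $f_{\alpha,i}\in H_{n+1}$. Passing through $\varphi_{n+1}(f_{\alpha,i})$ and $\varphi_n(v_\alpha)$, we obtain
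\[
\dist(\varphi(f_{\alpha,i}),\varphi(v_\alpha))\le2^{-n}+2^{-n}+2^{1-n}.
\]
Moreover, $|J_n|/|I_n|\ge1-d/n$. Hence $\bigcup\{J_n:n\in U_\alpha,\ n\ge n_1\}\in p_\alpha$ for every $n_1\ge n_0$. This proves \eqref{coherent} for $\alpha\in\Lambda_0$.

It remains to extend $\varphi$ to $F$. Send every generator outside $D\cup\bigcup_\alpha Z_\alpha$ to $1$, and treat the ordinals $\alpha\in\Lambda\setminus\Lambda_0$ in increasing order. At stage $\alpha$, the map $\varphi$ is already defined on $X_\alpha$ and is not yet defined at any point of $Z_\alpha$. By Definition \ref{limitword}(a), the $p_\alpha$-limit of the points $\varphi(f_{\alpha,i})$ lies in the compact set $R_{w_\alpha}(\varphi)$. So $\varphi$ can be defined on $Z_\alpha$ in such a way that \eqref{coherent} holds.
\end{proof}

Give $F$ the coarsest topology in which all coherent homomorphisms are continuous. It is a group topology, and it is Hausdorff by Claim \ref{claim:separate}. By \eqref{coherent}, $v_\alpha$ is a cluster point of $f_\alpha$. By Theorem \ref{words}, every sequence in $F$ has a subsequence of the form $f_\alpha$. Thus $F$ is countably compact.

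Suppose that $F$ has a non-trivial convergent sequence. It has an injective subsequence $f$ with a limit word $w$. The pair $(f,w)$ is listed with two indices $\alpha\ne\beta$, and uniqueness of limits gives $v_\alpha=v_\beta$. The sets $Z_\alpha$ and $Z_\beta$ are disjoint from each other and from the parameters of $w$. So the equality $v_\alpha=v_\beta$ implies that $R_w(\varphi)$ is a singleton for all $L\in\LL$ and all $\varphi\in\Hom(F,L)$. By Definition \ref{limitword}(a), none of these homomorphisms separates $f_1$ from $f_2$. Hence $f_1=f_2$, a contradiction.
\qed

\section{Proof of Theorem \ref{second}}\label{sec:second}

If $\V$ is abelian of exponent $m$, then $F_\cont(\V)\cong\Z(m)^\omega$. This proves (ii)$\to$(iii), and (iii)$\to$(i) is trivial.

\smallskip
(i)$\to$(ii) Let $F$ be an infinite $\V$-free group which is sequentially compact or $\omega$-bounded, and let $K$ be its completion. Both properties pass to countable powers, so these powers are countably compact.

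As in \cite{To}, take distinct generators $z_n$. The first $k$ equations $g_n=z_ng_{n+1}^{\,n+1}$ define a non-empty closed subset of $F^\N$, so the whole system has a solution in $F$. By Lemma \ref{Specker}, $\V$ has finite exponent. By Theorem \ref{main}, it is nilpotent.

Suppose that $F$ is not abelian. Its Sylow subgroups are closed and relatively free, so we may assume that $F$ is a $p$-group of class $\ell\ge2$. Then $K$ is profinite. Let $p^e$ be the exponent of $\gamma_\ell(F)$. It is the order of the commutator of any $\ell$ distinct generators. Put $\Phi=F^pF'$. We have
\[
\Phi=\{t\in F:[t,g_2,\dots,g_\ell]^{p^{e-1}}=1\text{ for all }g_2,\dots,g_\ell\in F\}.
\]
The inclusion $\subseteq$ follows from multilinearity. If $t\notin\Phi$, then $t$ has an exponent sum prime to $p$, and generators $g_2,\dots,g_\ell$ not occurring in $t$ violate the condition. Consequently, $\Phi$ is closed and contains $Z(F)$.

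There is a sequence $a_n\to1$ in $F$ which is linearly independent modulo $\Phi$. In the sequentially compact case, take $a_n=x_{2n}^{-1}x_{2n+1}$ for a convergent sequence $(x_n)$ of distinct generators. In the $\omega$-bounded case, a countably infinite set of generators lies in a compact subgroup $C$. The quotient $C/(C\cap\Phi)$ is an infinite power of $\Z(p)$, so it has an independent sequence converging to the identity. Lift that sequence by a continuous section preserving the identity, which exists for every quotient map of profinite groups.

Let $M$ be the closure of $\langle a_n:n\in\N\rangle$ in $K$. Each continuous homomorphism of $M$ to a finite group kills almost all $a_n$. So there are only countably many such homomorphisms, and $M$ is metrizable. By Fact \ref{completion}(iv), $M\subseteq F$. Let $B$ be the closure of $\gamma_\ell(\langle a_n:n\in\N\rangle)$. It is a compact metrizable subgroup of $Z(F)\subseteq\Phi$.

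The group $B$ is covered by the sets $B\cap w(F^{\times k})$, where $w$ runs over the countably many words $w(z_1,\dots,z_k)$ whose exponent sums are all divisible by $p$. Each of these sets is countably compact, hence closed in $B$. By the Baire category theorem, for one such word $w$, finitely many translates of $w(F^{\times k})$ cover $B$. Let $r$ be their number.

For $n\ge\ell$, let $G=F_n(\V)$, with basis $x_1,\dots,x_n$, and put $\Gamma=\gamma_\ell(G)$. By the independence of the $a_i$, there is a homomorphism $\rho:F\to G$ with $\rho(a_i)\equiv x_i$ modulo $G^pG'$ for $i\le n$. The elements $\rho(a_i)$ generate the finite $p$-group $G$, so $\Gamma\subseteq\rho(B)$. Therefore $r$ translates of $w(G^{\times k})$ cover $\Gamma$. Since $\Gamma$ is central, the value $w(g_1,\dots,g_k)$ modulo $\Gamma^p$ depends only on the $g_i$ modulo $\Gamma$. Hence
\begin{equation}\label{count}
|\Gamma/\Gamma^p|\le r\,|G/\Gamma|^k\le r\,p^{O(n^{\ell-1})},
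\end{equation}
because $\gamma_j(G)/\gamma_{j+1}(G)$ has bounded exponent and is generated by $n^j$ elements.

On the other hand, the commutators $[x_{i_1},\dots,x_{i_\ell}]$ with $i_1<\dots<i_\ell$ are independent modulo $\Gamma^p$. Indeed, the retraction onto $\langle x_{i_1},\dots,x_{i_\ell}\rangle$ fixes one of them and kills the others, and each has order $p^e$, while $\Gamma^p$ has exponent $p^{e-1}$. Thus $|\Gamma/\Gamma^p|\ge p^{\binom n\ell}$, which contradicts \eqref{count} for large $n$.
\qed

\end{document}
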